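# Hodge spectra of products of digraphs and spectral rigidity of cubes and tori

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper has two aims: to compute the Hodge spectra of general products of finite digraphs, and to show that cubes and tori can be recognized from these spectra. The operators in question are

$$\Delta_p=\partial\partial^*+\partial^*\partial:\ \Omega_p\to\Omega_p ,$$

where $(\Omega_*,\partial)$ is the path chain complex of Grigor'yan, Lin, Muranov and Yau [GLMY], [G]. The *Hodge spectrum* of a digraph is the sequence $\{\operatorname{spec}\Delta_p\}_{p\ge0}$.

Grigor'yan, Lin, Yau and Zhang [GLYZ] found the Hodge spectra of the cube $I^n$ and the torus $T^n$, where $I$ is an arrow and $T$ is a directed 3-cycle (Theorems 8.1 and 8.2 there). They derived them from a formula for the normalized Hodge Laplacian on $G^n$, valid for connected $G$ with $\Omega_2(G)=0$ and at most one undirected cycle (Theorem 7.2 there). They also treated iterated joins, and asked whether Hodge isospectral digraphs must have isomorphic underlying graphs.

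We first remove the restrictions from these formulas. Theorem 3.1 gives the spectrum of $\Delta_p$ on a Cartesian product of arbitrary digraphs; it is a short consequence of the product rule in [GLYZ]. Theorem 4.1 extends the torus formula to twisted tori, which need not be products. Theorem 5.1 computes the Hodge spectrum of a lexicographic product $G[X]$, where $G$ has no double arrows and $X$ is arbitrary. This includes the joins of [GLYZ, Theorem 9.3].

Our main result, Theorem 6.1, is a converse to the cube and torus theorems:

*Any digraph that has the same spectra of $\Delta_0$ and $\Delta_1$ as $I^n$, or as $T^n$, is isomorphic to it.*

More generally, we find all digraphs that are Hodge isospectral to a product of arrows and cycles of lengths other than 4. It follows that a product of digraphs from the class of [GLYZ, Theorem 7.2] is determined by its Hodge spectrum if and only if every factor is $I$ or $T$ (Theorem 7.1). In general, even the product structure cannot be heard: a power $G^3$ can be Hodge isospectral to a digraph that is not a Cartesian product (Example 7.3).

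The closest inverse result known to us is that of Mednykh, Mednykh and Sokolova [MMS], who showed that the Laplacian spectrum distinguishes products of cycles from one another. Here the comparison is with all digraphs, and $\Delta_0$ alone does not even determine the underlying graph of $I^4$ or $T^3$ ([H], [HS]).

The proof of Theorem 6.1 has three parts.

(I) An inequality between traces shows that the digraph looks locally like a cubical lattice. This is modelled on Patodi's theorem [P] that flatness of a closed manifold is determined by its Hodge spectra.

(II) Harmonic 1-paths then produce commuting translations, as in Bochner's characterization of flat tori.

(III) The period lattice of these translations is identified by means of the Galois conjugates of the small eigenvalues.

Section 2 fixes notation and lists the facts taken from [GLYZ]. Sections 3–5 contain the formulas for spectra, and Section 6 contains the main theorem. Section 7 gives the classification and the counterexamples, and states two questions that we could not settle.

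## 2 Path chain complex and Hodge Laplacian

### 2.1 Paths

Digraphs are finite, non-empty and without loops. A path $e_{i_0\dots i_p}$ is set equal to zero if two consecutive vertices coincide. The *allowed* paths, those with $i_0\to\dots\to i_p$, form an orthonormal basis of a real space $\mathcal A_p$. Let $d_j$ omit the vertex $i_j$, and put

$$\partial=\sum_{j=0}^p(-1)^jd_j\quad(p\geq 1),\qquad \partial e_i=0,\qquad \Omega_p=\{u\in\mathcal A_p:\partial u\in\mathcal A_{p-1}\}.$$

For $u\in\mathcal A_p$, let $d_j''u$ be the non-allowed part of $d_ju$. Each of its terms has exactly one step that is not an arrow, and the position of that step determines $j$. This gives the known criterion (see [DIMZ])

$$u\in\Omega_p\iff d_j''u=0\ \text{ for all }0<j<p. \tag{2.1}$$

Hence $\Omega_p$ is the orthogonal sum of its subspaces $\Omega_p^{a,b}$ of paths from $a$ to $b$.

A *double arrow* is $a\to b\to a$. A *triangle* is $a\to b\to c$ with $a\to c$. A *square* consists of four distinct vertices with $a\to b\to c$, $a\to b'\to c$ and $a\not\to c$. The words *edge*, *3-cycle* and *4-cycle* refer to the underlying undirected graph. We call a digraph *one-dimensional* if it is connected, has an arrow, and has $\Omega_2=0$. In that case $\Omega_p=0$ for all $p\ge2$.

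### 2.2 Generating functions

Spectra are counted with multiplicity, $(\lambda)_m$ means $m$ copies of $\lambda$, and $\operatorname{spec}_+$ is the positive part of a spectrum. Put $\mathcal L_p=\partial^*\partial|_{\Omega_p}$. The multiplicity of $0$ in $\operatorname{spec}\Delta_p$ is the Betti number $\beta_p$, and by [GLYZ, Proposition 3.3]

$$\operatorname{spec}_+\Delta_p=\operatorname{spec}_+\mathcal L_p\sqcup\operatorname{spec}_+\mathcal L_{p+1},\qquad \operatorname{spec}_+\mathcal L_{p+1}=\operatorname{spec}_+\partial\partial^*|_{\Omega_p}. \tag{2.2}$$

For a chain complex $C$ of finite-dimensional Euclidean spaces, define the formal series

$$F_C(t,x)=\sum_{p\ge0}t^p\sum_{\lambda\in\operatorname{spec}\Delta_p}x^\lambda .$$

It is additive for orthogonal sums. It is multiplicative for tensor products, because the Laplacian of a tensor product is $\Delta\otimes1+1\otimes\Delta$. Multiplying $\partial$ by $\sqrt m$ replaces $x$ by $x^m$. For $C=\Omega_*(G)$ we write $F_G$.

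Let $Z_G$ be the same series for the *normalized* inner product, in which an elementary $p$-path has norm $1/\sqrt{p!}$. Put $B_G(t)=\sum_p\beta_pt^p$. Corollary 5.2 and Proposition 6.3 of [GLYZ] say that

$$Z_G=B_G(t)+(1+t)\sum_{q\ge1}\ \sum_{\mu\in\operatorname{spec}_+\mathcal L_q}t^{q-1}x^{q\mu},\qquad Z_{X\square Y}=Z_XZ_Y. \tag{2.3}$$

Generating functions of this kind were used for cubical cell complexes in [DKM].

By (2.2), the Hodge spectrum of a one-dimensional digraph depends only on $\operatorname{spec}\Delta_0$ and $\beta_1=|E|-|V|+1$, hence only on the underlying graph.

## 3 Hodge Laplacian on Cartesian products

Let $G_1,\dots,G_n$ be any digraphs. A *selection* $\sigma$ consists of a non-empty set $J\subset\{1,\dots,n\}$ and, for each $i\in J$, an integer $q_i\ge1$ and a term $\mu_i$ of $\operatorname{spec}_+\mathcal L_{q_i}(G_i)$. Repeated terms give different selections. Define $\lambda(\sigma)$ and $c_p(\sigma)$ by

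$$\lambda(\sigma)=\sum_{i\in J}q_i\mu_i,\qquad \sum_{p\ge1}c_p(\sigma)t^{p-1}=(1+t)^{|J|-1}\prod_{i\in J}t^{q_i-1}\prod_{i\notin J}B_{G_i}(t).$$

**Theorem 3.1.** *Let $G=G_1\square\dots\square G_n$. For all $p\ge1$,*

$$\operatorname{spec}_+\mathcal L_p(G)=\bigsqcup_\sigma\left\{\left(\frac{\lambda(\sigma)}p\right)_{c_p(\sigma)}\right\}. \tag{3.1}$$

*Consequently, $\operatorname{spec}\Delta_p(G)$ consists of the numbers $\lambda(\sigma)/p$ and $\lambda(\sigma)/(p+1)$, taken $c_p(\sigma)$ and $c_{p+1}(\sigma)$ times respectively, and of $0$, whose multiplicity is the coefficient of $t^p$ in $\prod_iB_{G_i}$.*

*Proof.* Expanding the product of the series (2.3) gives

$$Z_G=\prod_iB_{G_i}(t)+(1+t)\sum_\sigma\sum_{p\ge1}c_p(\sigma)t^{p-1}x^{\lambda(\sigma)}.$$

Compare this with the first identity of (2.3) for $G$. The terms free of $x$ give $B_G=\prod_iB_{G_i}$. Dividing the remaining terms by $1+t$ and taking the coefficient of $t^{p-1}$ gives (3.1). The last claim follows from (2.2). ∎

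**Example 3.2.** Let $G$ be one-dimensional with any $b=\beta_1$, and let $\operatorname{spec}_+\Delta_0(G)=\{(\lambda_i)_{m_i}\}_{i=1}^s$. Each tuple $k_1,\dots,k_s\ge0$ with sum $k\in[1,n]$ contributes to $\operatorname{spec}_+\mathcal L_p(G^n)$ the number $(k_1\lambda_1+\dots+k_s\lambda_s)/p$, with multiplicity

$$\frac{n!\,m_1^{k_1}\cdots m_s^{k_s}}{k_1!\cdots k_s!\,(n-k)!}\ \sum_{j\ge0}\binom{k-1}{p-1-j}\binom{n-k}{j}b^j .$$

The sum equals $\binom{k-1}{p-1}$ for $b=0$ and $\binom{n-1}{p-1}$ for $b=1$. For $G=I$ and $G=T$ we recover the formulas of [GLYZ].

**Example 3.3.** Let $G$ be a double arrow, so that $G^n$ is the undirected cube. Each $\Omega_q(G)$ is spanned by two alternating paths, and $\partial$ has the matrix with $(-1)^q$ on the diagonal and $1$ off it. Hence $\operatorname{spec}_+\mathcal L_q=\{4\}$ and $B_G=1$. By (3.1), the multiplicity of $4j/p$ in $\operatorname{spec}_+\mathcal L_p(G^n)$ is $\sum_k\binom nk\binom{j-1}{k-1}\binom{k-1}{j-p}$. Vandermonde's identity then gives, for every $p\ge1$,

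$$\operatorname{spec}_+\mathcal L_p(G^n)=\left\{\left(\frac{4j}{p}\right)_{\binom{j-1}{p-1}\binom{n+p-1}{j}}\right\}_{j=p}^{n+p-1}.$$

## 4 Spectrum of the Hodge Laplacian on twisted tori

Let $s_1,\dots,s_n$ generate a finite abelian group $\Gamma$. Assume that the sums $s_i+s_j$ with $i\le j$ are pairwise distinct and lie outside $\{0,s_1,\dots,s_n\}$. We call the digraph on $\Gamma$ with arrows $g\to g+s_i$ a *twisted torus*. The standard basis of $\mathbb Z_3^n$ gives $T^n$. Path homology of abelian Cayley digraphs was studied in [DIMZ] and [TY]; the latter also uses the Fourier decomposition.

For a character $\chi$ of $\Gamma$, put $\lambda_\chi=\sum_i|1-\chi(s_i)|^2$.

**Theorem 4.1.** *On a twisted torus, $\Omega_p=0$ for $p>n$, and for $1\le p\le n$*

$$\operatorname{spec}\Delta_p=\left\{\left(\frac{\lambda_\chi}p\right)_{\binom{n-1}{p-1}}\right\}_\chi\sqcup\left\{\left(\frac{\lambda_\chi}{p+1}\right)_{\binom{n-1}{p}}\right\}_\chi .$$

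*Proof.* Write $u(g;i_1,\dots,i_p)$ for the coefficient in $u\in\mathcal A_p$ of the path from $g$ with steps $s_{i_1},\dots,s_{i_p}$. By the assumption on sums, $d_j=d_j''$ for $0<j<p$, and (2.1) says exactly that $u$ is alternating in $i_1,\dots,i_p$. For such $u$,

$$\partial u(g;i_2,\dots,i_p)=\sum_i\big(u(g-s_i;i,i_2,\dots,i_p)-u(g;i,i_2,\dots,i_p)\big).$$

After complexification, $\Omega_*$ is therefore the orthogonal sum over $\chi$ of the subcomplexes $\{\chi(g)\alpha\}$, where $\alpha$ is an alternating tensor. On each of them, $\partial$ is contraction with the vector $v=(\overline{\chi(s_i)}-1)_i$, and $|v|^2=\lambda_\chi$.

After a unitary change of basis, $v=(|v|,0,\dots,0)$. For a $p$-element set $S\subset\{1,\dots,n\}$, the basic alternating tensor $\alpha_S$ has squared norm $p!$. It is mapped to $|v|\alpha_{S\setminus\{1\}}$ if $1\in S$, and to $0$ otherwise.

Thus, for $v\ne0$, the subcomplex is exact, and $\mathcal L_p$ has on it the single positive eigenvalue $|v|^2/p$, of multiplicity $\binom{n-1}{p-1}$. For $v=0$ we get the eigenvalue $0$ of $\Delta_p$, of multiplicity $\binom np=\binom{n-1}{p-1}+\binom{n-1}p$. Now apply (2.2). ∎

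## 5 Spectrum of the Hodge Laplacian on lexicographic products

The digraph $G[X]$ has vertices $(g,y)$ with $g\in G$ and $y\in X$. There is an arrow $(g,y)\to(g',y')$ if $g\to g'$, or if $g=g'$ and $y\to y'$.

Assume that $G$ has no double arrows. We use three kinds of *pinned* complexes on $G$:

- $\Omega^{*,b}=\bigoplus_{a}\bigoplus_{p\ge0}\Omega_p^{a,b}$, with boundary $\sum_{j<p}(-1)^jd_j$;
- $\Omega^{a,*}=\bigoplus_{b}\bigoplus_{p\ge0}\Omega_p^{a,b}$, with boundary $\sum_{j>0}(-1)^jd_j$;
- $\Omega^{a,b}=\bigoplus_{p\ge1}\Omega_p^{a,b}$, with boundary $\sum_{0<j<p}(-1)^jd_j$.

These operators are the components of $\partial$ that preserve the indicated endpoints. Since there are no double arrows, an endpoint that is moved twice cannot return to its place. Hence their squares are components of $\partial^2=0$.

Denote the series $F_C$ of these complexes by $\ell_b$, $r_a$ and $M_{ab}$ respectively. They form a row $\ell$, a column $r$ and a matrix $M$, and $M$ is divisible by $t$.

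**Theorem 5.1.** *Let $G$ have no double arrows, let $X$ be any digraph with $m$ vertices, and put $f=F_X(t,x)-1$. Then*

$$F_{G[X]}(t,x)=F_G+f\,\ell\,(1-fM)^{-1}r, \tag{5.1}$$

*where $F_G,\ell,M,r$ are evaluated at $(t,x^m)$.*

*Proof.* Let $\varepsilon:\mathcal A_*(X)\to\mathbb R$ equal $1$ on each vertex and $0$ on longer paths. Put $e=m^{-1/2}\sum_ye_y$ and $W=\Omega_*(X)\cap\ker\varepsilon$. Then $\Omega_*(X)=\mathbb Re\oplus W$ is an orthogonal sum of complexes, so $F_W=f$. Also $\varepsilon(e)=\sqrt m$.

An allowed elementary path in $G[X]$ splits uniquely into blocks lying over the vertices of a path $g_0\to\dots\to g_q$ in $G$. This gives an isometry

$$\mathcal A_*(G[X])=\bigoplus_{q\ge0}\mathcal A_q(G)\otimes\mathcal A_*(X)^{\otimes(q+1)}.$$

Omitting a vertex can produce a non-allowed path in only two ways.

(i) The vertex is an inner vertex of block $i$. The bad step then lies in the copy of $X$ over $g_i$.

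(ii) The vertex is the whole of block $i$, where $0<i<q$ and $g_{i-1}\not\to g_{i+1}$. The bad step then joins different copies of $X$, because $g_{i-1}\ne g_{i+1}$.

The resulting path determines the case, $q$ and $i$, so the conditions (2.1) separate accordingly. Those of type (i) replace each factor $\mathcal A_*(X)$ by $\Omega_*(X)$. Those of type (ii) require the vanishing of $d_i''\otimes\varepsilon_i$, where $\varepsilon_i$ is $\varepsilon$ applied to block $i$.

Split every factor $\Omega_*(X)$ as $\mathbb Re\oplus W$, and call a position *marked* if $W$ is chosen there. The map $d_i''\otimes\varepsilon_i$ annihilates the summands in which $i$ is marked. It sends the other summands to independent subspaces, acting on each as $\sqrt m\,d_i''$. Thus the path in $G$ must satisfy $d_i''=0$ exactly at the unmarked inner positions.

Now cut the path in $G$ at its marked vertices $a_1,\dots,a_j$. Each remaining condition involves only one piece. Hence $\Omega_*(G[X])$ is the orthogonal sum of $\Omega_*(G)$, which corresponds to $j=0$, and of the spaces

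$$\Omega^{*,a_1}\otimes W\otimes\Omega^{a_1,a_2}\otimes W\otimes\dots\otimes W\otimes\Omega^{a_j,*},\qquad j\ge1. \tag{5.2}$$

Being an alternating sum of omissions, $\partial$ satisfies the graded Leibniz rule for concatenation, the degree of a segment being its number of vertices. On a marked block it acts as the boundary of $W$. This includes a one-vertex block $w$, whose omission produces the factor $\varepsilon(w)=0$. Omitting an unmarked block produces the factor $\sqrt m$ and omits the corresponding vertex of $G$.

Therefore every summand is a subcomplex. On $\Omega_*(G)$ the boundary is $\sqrt m\,\partial$. The summand (5.2) is a tensor product of complexes in which the pinned boundaries are multiplied by $\pm\sqrt m$. The length of a path is the sum of the lengths of its pieces and marked blocks. Summing over $a_1,\dots,a_j$ gives $f^j\ell M^{j-1}r$, and summing over $j$ gives (5.1). ∎

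**Example 5.2.** Let $G$ be a twisted torus. By the proof of Theorem 4.1, the boundary of $\Omega^{a,b}$ vanishes, and each row of $M$ has sum $(1+t)^n-1$. On $\Omega^{*,b}$ and $\Omega^{a,*}$ the boundary is, up to sign, contraction with $(1,\dots,1)$. Hence

$$F_{G[X]}=F_G(t,x^m)+\frac{|\Gamma|\,f\,(1+t)^2}{1-f\,((1+t)^n-1)}\left(\sum_{p=1}^n\binom{n-1}{p-1}t^{p-1}x^{mn/p}\right)^2 .$$

**Example 5.3.** Let $G$ be the simplex with vertices $1,\dots,n$ and arrows $a\to b$ for $a<b$. Put $v=(1+t)x^m$. At $(t,x^m)$ we have $\ell_b=v^{b-1}$, $r_a=v^{n-a}$, and $M_{ab}=tv^{b-a-1}$ for $a<b$, the other entries being zero. The second term of (5.1) equals $((v+tf)^n-v^n)/t$. If $X$ has no arrows then $f=m-1$, and we recover the spectra of $\Delta_p$, $p\geq1$, in [GLYZ, Theorem 9.3].

## 6 Digraphs with the spectrum of a cube or a torus

By a *cycle digraph* we mean a one-dimensional digraph whose underlying graph is a cycle. The only one of length 3 is $T$. For length at least 5, the orientation is arbitrary.

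**Theorem 6.1.** *Let $P=I^k\square C_1\square\dots\square C_l$, where $k+l\ge1$ and $C_i$ is a cycle digraph of length $m_i\ne4$. Let $H$ be any digraph with*

$$\operatorname{spec}\Delta_0(H)=\operatorname{spec}\Delta_0(P),\qquad\operatorname{spec}\Delta_1(H)=\operatorname{spec}\Delta_1(P). \tag{6.1}$$

*In the case when $k\ge1$ and some $m_i=3$, assume also that $\dim\Omega_2(H)=\dim\Omega_2(P)$. Then*

$$H\cong I^k\square C_1'\square\dots\square C_l',$$

*where $C_i'$ is a cycle digraph of length $m_i$. Conversely, every such product is Hodge isospectral to $P$.*

*In particular, for $P=I^n$ and for $P=T^n$, condition (6.1) implies $H\cong P$.*

The converse follows from (2.3) and the last remark of Section 2. The rest of this section proves the direct statement. Put

$$d=k+2l,\qquad N=2^km_1\cdots m_l .$$

### 6.1 Traces and local structure

Consider a digraph without double arrows. A *cell* is either a triangle, or the union of all allowed 2-paths from $a$ to $c$, where $a\not\to c$ and there are $w\ge2$ such paths. We call $w$ the *width* of the cell. Sums involving $w$ run over the cells of the second kind.

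Let $\tau$ be the number of triangles. Put $K=2\partial\partial^*|_{\Omega_1}$, and let $\kappa_\xi$ be the diagonal entries of $K$ in the basis of arrows. The identities (6.2) below are known; compare the formula for the trace of $\Delta_1$ in [G].

**Lemma 6.2.** *For a digraph without double arrows,*

$$\dim\Omega_2=\tau+\sum(w-1),\qquad\operatorname{tr}K=6\tau+4\sum(w-1), \tag{6.2}$$

$$\operatorname{tr}K^2\ \ge\ \sum_{\xi\in E}\kappa_\xi^2+3\operatorname{tr}K+6\tau-4\sum\frac{(w-1)(w-2)}w. \tag{6.3}$$

*Equality holds in (6.3) if any two cells share at most one arrow.*

*Proof.* By (2.1), $\Omega_2$ is an orthogonal sum over cells. A triangle contributes $\mathbb Re_{abc}$, and a cell of width $w$ contributes $\{\sum_bu_be_{abc}:\sum_bu_b=0\}$. Accordingly $K=\sum_\sigma K^\sigma$, summed over cells $\sigma$. Let $o(\sigma)$ be the sum of squares of the off-diagonal entries of $K^\sigma$.

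For a triangle, $K^\sigma=2vv^T$ with $v=e_{ab}+e_{bc}-e_{ac}$. Hence $\operatorname{tr}K^\sigma=6$ and $o(\sigma)=24=3\operatorname{tr}K^\sigma+6$.

For a cell of width $w$, we have $K^\sigma=2R\Pi R^T$. Here the columns of $R$ are $e_{ab}+e_{bc}$, and $\Pi$ is the projection with entries $\delta_{bb'}-1/w$. Since $R^TR=2$, the only non-zero eigenvalue of $K^\sigma$ is $4$, of multiplicity $w-1$. There are $2w$ non-zero diagonal entries, each equal to $2-2/w$. Hence

$$o(\sigma)=16(w-1)-\frac{8(w-1)^2}w=3\operatorname{tr}K^\sigma-\frac{4(w-1)(w-2)}w .$$

In both cases, a non-zero off-diagonal entry of $K^\sigma$ is positive if the head of one of the two arrows is the tail of the other, and negative otherwise. Its sign therefore does not depend on $\sigma$. So the sum of squares of the off-diagonal entries of $K$ is at least $\sum_\sigma o(\sigma)$, with equality if no entry receives two contributions. ∎

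**Lemma 6.3.** *Under the hypotheses of Theorem 6.1, the following hold.*

*(a) $H$ is connected and $d$-regular, has $N$ vertices and $\beta_1=l$, and has no double arrows or triangles.*

*(b) Every 4-cycle of $H$ is a square, and two adjacent edges lie in at most one 4-cycle.*

*(c) Exactly $lN$ edges lie in $d-2$ squares, and all other edges lie in $d-1$ squares.*

*Proof.* We begin with $P$. It is $d$-regular and has no double arrows or triangles. Since no factor contains a 4-cycle, every 4-cycle of $P$ is a product of two arrows from different factors. Thus the cells of $P$ are its 4-cycles, and two of them share at most one arrow. We have $\kappa_\xi=d-2$ on the $lN$ arrows that come from the cycles, and $\kappa_\xi=d-1$ on the others. If $c_4$ is the number of 4-cycles of $P$, then Lemma 6.2 gives

$$\operatorname{tr}K=4c_4,\qquad\operatorname{tr}K^2=\sum_\xi\kappa_\xi(P)^2+3\operatorname{tr}K. \tag{6.4}$$

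By (6.1), $H$ is connected and has $N$ vertices, $dN/2$ arrows and $\beta_1=l$. Let $\delta$ be the number of its double arrows, and let $\deg u$ count the arrows at $u$. Equality of the traces of $\Delta_0^2$ reads

$$\sum_u(\deg u)^2+dN+4\delta=d^2N+dN .$$

The mean degree is $d$, so $\delta=0$ and $H$ is $d$-regular.

The adjacency matrices $A=d-\Delta_0$ of the two underlying graphs are therefore cospectral. In a $d$-regular graph on $N$ vertices, the number of 3-cycles is $\frac16\operatorname{tr}A^3$ and the number of 4-cycles is $\frac18(\operatorname{tr}A^4-Nd(2d-1))$. So these numbers agree for $H$ and $P$. By (2.2), $\operatorname{tr}K$ and $\operatorname{tr}K^2$ agree as well.

From now on $\tau$ and $w$ refer to $H$. A cell of width $w$ contains $\binom w2$ squares, and different cells contain different squares. By (6.2) and (6.4),

$$6\tau+4\sum(w-1)=4c_4\ge4\sum\binom w2,\qquad\text{that is,}\qquad\sum(w-1)(w-2)\le3\tau. \tag{6.5}$$

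Equality holds only if every 4-cycle is a square. Comparing (6.3) with (6.4), we also get

$$\sum_\xi\kappa_\xi(H)^2-\sum_\xi\kappa_\xi(P)^2\le\frac43\sum(w-1)(w-2)-6\tau\le-2\tau. \tag{6.6}$$

We claim that $\tau=0$. There are three cases.

- If no $m_i$ equals 3, then $H$ has no 3-cycles at all.
- If $k=0$, then $\kappa_\xi(P)$ is constant and equals the mean of $\kappa_\xi(H)$. The left side of (6.6) is then non-negative.
- In the remaining case, use $2\tau=\operatorname{tr}K-4\dim\Omega_2$ and the additional hypothesis.

Now (6.5) shows that all widths equal 2 and that every 4-cycle is a square. In particular,

$$u\to v\iff u'\to v'\qquad\text{for every 4-cycle }u,v,v',u'. \tag{6.7}$$

Suppose two adjacent edges lie in two 4-cycles. Then some vertices $a,c$ have three common neighbours $b_1,b_2,b_3$. By (6.7), $a\to b_i$ if and only if $b_j\to c$, for all $i\ne j$. Hence all three paths are directed from $a$ to $c$, or all from $c$ to $a$. This gives a cell of width at least 3, a contradiction. So (a) and (b) hold.

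Finally, $\kappa_\xi(H)$ is now the number of squares containing $\xi$, hence an integer. By (6.6) and the equality of traces,

$$\sum_\xi(\kappa_\xi(H)-d+1)(\kappa_\xi(H)-d+2)\le\sum_\xi(\kappa_\xi(P)-d+1)(\kappa_\xi(P)-d+2)=0 .$$

Each term on the left is non-negative, so $\kappa_\xi(H)\in\{d-1,d-2\}$. The number of arrows of each kind is fixed by $\operatorname{tr}K$, which proves (c). ∎

### 6.2 Harmonic paths and translations

Call an edge of $H$ *short* if it lies in $d-1$ squares, and *long* otherwise. The *fibres* are the components of the spanning subdigraph formed by the short arrows.

We use the following theorem of Mulder [M]. If any two distinct vertices of a connected $k$-regular graph have either 0 or 2 common neighbours, then the graph has at most $2^k$ vertices, with equality only for the $k$-cube.

**Lemma 6.4.** *Every fibre is isomorphic to $I^k$. There are commuting permutations $s_1,\dots,s_l$ of the vertices of $H$ that map fibres isomorphically onto fibres, and such that the long edges at any vertex $u$ lead to the $2l$ distinct vertices $s_i^{\pm1}u$.*

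*Proof.* By Lemma 6.3, a short edge forms a square with every adjacent edge. For a long edge at $u$, exactly one other edge at $u$ forms no square with it, and that edge is also long. So the long edges at $u$ fall into $l_u$ *opposite* pairs, and

$$\sum_ul_u=lN. \tag{6.8}$$

A *dart* is an ordered pair $\xi=(u,v)$ of adjacent vertices. Darts $(u,v)$ and $(u',v')$ as in (6.7) are *parallel*, written $\xi\parallel\eta$. For a long dart $\xi=(u,v)$, let $\xi^+$ be the dart leaving $v$ along the edge opposite to $vu$. The map $\xi\mapsto\xi^+$ permutes the long darts; write $\xi\mapsto\xi^-$ for its inverse. For any dart $\xi=(u,v)$ we have the following description.

(∗) The darts leaving $v$ are $(v,u)$, the dart $\xi^+$ if $\xi$ is long, and one dart parallel to each dart that leaves $u$ and forms a square with $\xi$.

Regard $h\in\ker\Delta_1$ as an antisymmetric function on darts. Since $\partial h=0$, its sum over the darts leaving any vertex is zero. Since $\partial^*h=0$, every 4-cycle satisfies

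$$h(u,v)-h(u',v')=h(u,u')-h(v,v').$$

Summing this over the 4-cycles through $\xi=(u,v)$ gives

$$\sum_{\eta\parallel\xi}\big(h(\xi)-h(\eta)\big)=\begin{cases}-2h(\xi),&\xi\text{ short},\\ -2h(\xi)+h(\xi^-)+h(\xi^+),&\xi\text{ long}.\end{cases}$$

Multiply by $h(\xi)$ and sum over all darts:

$$\frac12\sum_\xi\sum_{\eta\parallel\xi}\big(h(\xi)-h(\eta)\big)^2+\sum_{\xi\text{ long}}\big(h(\xi)-h(\xi^+)\big)^2+2\sum_{\xi\text{ short}}h(\xi)^2=0 .$$

Thus $h$ agrees on parallel darts, vanishes on short darts, and satisfies $h(\xi^+)=h(\xi)$. In particular, it takes opposite values on opposite darts leaving a vertex.

By (∗) and connectedness, $h$ is determined by its values on the darts leaving any one vertex $u$. Hence $l=\beta_1\le l_u$. By (6.8), $l_u=l$ for all $u$, so the $l$ free values at a vertex can be prescribed arbitrarily.

Let $\epsilon_1,\dots,\epsilon_l$ be the standard basis of $\mathbb R^l$. Choose a basis $\Psi=(h_1,\dots,h_l)$ of $\ker\Delta_1$ that takes each value $\pm\epsilon_i$ once on the long darts leaving some vertex. By (∗), the same holds at every vertex. In particular, a dart is short if and only if $\Psi$ vanishes on it.

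Define $s_iu$ by $\Psi(u,s_iu)=\epsilon_i$. This is a permutation, whose inverse is defined in the same way by $-\epsilon_i$. Let $v\ne s_i^{\pm1}u$ be a neighbour of $u$. Then there is a 4-cycle $u,s_iu,v',v$. Since $\Psi$ agrees on parallel darts, $v'=s_iv$ and $\Psi(s_iu,s_iv)=\Psi(u,v)$. Taking $v=s_ju$ shows that $s_i$ and $s_j$ commute. Taking $uv$ short and using (6.7) shows that $s_i$ maps short arrows to short arrows, preserving their direction.

It remains to identify a fibre. It is $k$-regular. A square with two adjacent short sides has all sides short, so Mulder's theorem applies to the fibre. By (∗) and (6.7), the out-degree within the fibre drops by exactly 1 along each arrow. If $\nu_j$ vertices of the fibre have out-degree $j$, counting arrows gives $j\nu_j=(k-j+1)\nu_{j-1}$. Hence $\nu_j=\binom kj\nu_0$, and the fibre has $2^k\nu_0\ge2^k$ vertices. So its underlying graph is the $k$-cube, and by (6.7) the fibre is $I^k$. ∎

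### 6.3 The period lattice

Call an algebraic integer *totally positive* if all its conjugates are positive reals. Write $\operatorname{am}(\alpha)$ and $\operatorname{gm}(\alpha)$ for the arithmetic and geometric means of the conjugates of such a number $\alpha$.

For a root of unity $\zeta$, put $\rho(\zeta)=2-\zeta-\zeta^{-1}=|1-\zeta|^2$. This is totally positive if $\zeta\ne1$. The next lemma uses a classical norm argument.

**Lemma 6.5.** *Let $\zeta$ have order $r\ge2$.*

*(a) If $r\ge6$, then $\rho(\zeta)$ is not a sum of two totally positive algebraic integers.*

*(b) If $r\notin\{6,10\}$, then $\operatorname{am}(\rho(\zeta))>3/2$.*

*Proof.* (a) Norms of totally positive algebraic integers are at least 1, and the geometric mean is superadditive. Hence $\operatorname{gm}(\alpha+\alpha')\ge\operatorname{gm}(\alpha)+\operatorname{gm}(\alpha')\ge2$.

On the other hand, evaluating the cyclotomic polynomial at 1 gives $\operatorname{gm}(\rho(\zeta))=p^{2/\varphi(r)}$ if $r$ is a power of a prime $p$, and $\operatorname{gm}(\rho(\zeta))=1$ otherwise. For $r\ge6$ this is less than 2.

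(b) We have $\operatorname{am}(\rho(\zeta))=2-2\mu(r)/\varphi(r)$, where $\mu$ is the Möbius function. The only $r\ge2$ with $\mu(r)=1$ and $\varphi(r)\le4$ are 6 and 10. ∎

*Proof of Theorem 6.1.* Let $U_n$ be the group of $n$-th roots of unity, and put $S_n=\sum_{\zeta\in U_n}x^{\rho(\zeta)}$. By (6.1),

$$F_H(0,x)=(1+x^2)^k\prod_{i=1}^lS_{m_i}. \tag{6.9}$$

*Step 1: a second expression for the spectrum.* By Lemma 6.4, $\mathbb Z^l$ acts on the vertices of $H$. It permutes the fibres transitively, since $H$ is connected. Let $\Lambda$ be the stabilizer of one fibre $Q$; its index is $m_1\cdots m_l$. Write characters of $\mathbb Z^l$ as $z=(z_1,\dots,z_l)$, and put $\rho(z)=\sum_i\rho(z_i)$. Let $D$ be the group of characters that are trivial on $\Lambda$, so that $|D|=m_1\cdots m_l$.

We have $\Delta_0=\Delta'+\sum_i(2-s_i-s_i^{-1})$, where $\Delta'$ is the Laplacian of the union of the fibres and commutes with each $s_i$. On $Q$, the eigenvalue $2j$ of $\Delta'$ has multiplicity $\binom kj$, and its complexified eigenspace splits into characters of $\Lambda$ of finite order. The corresponding eigenspace on $H$ is the induced representation of $\mathbb Z^l$. Each character of $\Lambda$ induces the sum of its extensions, which form a coset of $D$. Hence

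$$F_H(0,x)=\sum_{j=0}^k\sum_{\nu=1}^{\binom kj}\ \sum_{z\in D_{j\nu}}x^{2j+\rho(z)}, \tag{6.10}$$

where the $D_{j\nu}$ are cosets of $D$ consisting of tuples of roots of unity, and $D_{01}=D$.

The automorphisms of $I^k$ are the permutations of coordinates, and they act faithfully on the eigenspace with $j=1$. So exactly one of the following holds.

(A) $\Lambda$ acts trivially on $Q$, and all $D_{j\nu}$ equal $D$.

(B) Some $D_{1\nu}$ differs from $D$.

*Step 2: the lengths that are at least 6.* The elements of $D$ with $z_j=1$ for all $j\ne i$ form a group $U_{n_i}$. Put $D'=U_{n_1}\times\dots\times U_{n_l}\subset D$.

Let $\zeta$ have order $r\ge6$. By Lemma 6.5(a), the equation $2j+\rho(z)=\rho(\zeta)$ forces $j=0$, and forces $z$ to have a single coordinate different from 1, equal to $\zeta^{\pm1}$. Comparing the coefficients of $x^{\rho(\zeta)}$ in (6.9) and (6.10), we get

$$\#\{i:r\mid n_i\}=\#\{i:r\mid m_i\}\qquad\text{for all }r\ge6 .$$

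By descending induction on $r$, each $r\ge6$ occurs equally often among the $n_i$ and among the $m_i$.

Put $J=\{i:n_i\le5\}$. Renumber the $m_i$ so that $m_i=n_i$ for $i\notin J$ and $m_i\in\{3,5\}$ for $i\in J$. Then

$$[D:D']\prod_{i\in J}n_i=\prod_{i\in J}m_i. \tag{6.11}$$

The right side is odd. Hence $[D:D']$ is odd, and $n_i\in\{1,3,5\}$ for $i\in J$. Consequently $z_i$ has odd order whenever $z\in D$ and $i\in J$.

*Step 3: the least eigenvalue coming from $D\setminus D'$.* Let $\omega$ be the minimum of $\rho$ on $D\setminus D'$, with $\omega=\infty$ if $D=D'$. Put $\gamma=(5-\sqrt5)/2$. We claim that

$$\omega\notin\{\gamma,2,3\}. \tag{6.12}$$

Suppose that $\omega$ is finite and attained at $z$. Since $z\notin D'$, at least two coordinates of $z$ differ from 1. For $i\notin J$, minimality under multiplication by $U_{n_i}$ gives $|\arg z_i|\le\pi/n_i\le\pi/6$. So $z_i$ equals 1 or has order at least 12. For $i\in J$, the order of $z_i$ is odd.

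Thus no coordinate has order 6 or 10, and Lemma 6.5(b) gives $\operatorname{am}(\omega)>3$. Since $\operatorname{am}(\gamma)=5/2$, this proves (6.12).

*Step 4: comparison of the lowest terms.* Put

$$\Theta=F_H(0,x)-(1+x^2)^k\prod_{i=1}^lS_{n_i}.$$

By (6.9), $\Theta$ equals $\prod_{i\in J}S_{m_i}-\prod_{i\in J}S_{n_i}$ times a factor with constant term 1. Here

$$S_1=1,\qquad S_3=1+2x^3,\qquad S_5=1+2x^\gamma+2x^{5-\gamma}.$$

If the two products contain different numbers of factors $S_5$, the lowest exponent in $\Theta$ is $\gamma$. Otherwise either the lowest exponent is 3, or $\Theta=0$.

On the other hand, by (6.10),

$$\Theta=\sum_{j,\nu}x^{2j}\Big(\sum_{z\in D_{j\nu}}x^{\rho(z)}-\sum_{z\in D'}x^{\rho(z)}\Big).$$

The term with $j=0$ has lowest exponent $\omega$, and vanishes if $\omega=\infty$. Each term with $j=1$ and $D_{1\nu}\ne D$ equals $-x^2$ plus higher powers. All other terms contain only exponents greater than 2.

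In case (B), since $\omega\ne2$, the lowest exponent in $\Theta$ is $\min(\omega,2)$. By (6.12) this is neither $\gamma$ nor 3, a contradiction. So (A) holds, and

$$\Theta=(1+x^2)^k\sum_{z\in D\setminus D'}x^{\rho(z)}.$$

By (6.12) again, $\Theta=0$, that is, $D=D'$. By (6.11), the numbers $n_i$ and $m_i$ agree up to order.

*Step 5: conclusion.* We have shown that $\Lambda=n_1\mathbb Z\oplus\dots\oplus n_l\mathbb Z$ and that it acts trivially on $Q$. By Lemma 6.4, the map

$$Q\times\mathbb Z^l/\Lambda\to H,\qquad(u,a)\mapsto s_1^{a_1}\cdots s_l^{a_l}u,$$

identifies the underlying graph of $H$ with the product of the $k$-cube and cycles of lengths $n_1,\dots,n_l$. By (6.7), all copies of a given edge of a factor have the same direction. So $H$ is a product of orientations of these factors, the first being $I^k$. A factor of length 3 is $T$, because $H$ has no triangles. ∎

## 7 Isospectral digraphs

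The hypotheses of [GLYZ, Theorem 7.2] say that $G$ is one-dimensional and $\beta_1(G)\le1$. For products of such digraphs we can now decide exactly when the Hodge spectrum determines the digraph.

**Theorem 7.1.** *Let $G_1,\dots,G_n$ be one-dimensional digraphs with $\beta_1\le1$. The product $G_1\square\dots\square G_n$ is determined among all digraphs by its Hodge spectrum if and only if every $G_i$ is $I$ or $T$.*

*Proof.* The "if" part follows from Theorem 6.1, since $\dim\Omega_2$ is the number of eigenvalues of $\Delta_2$.

Suppose that $G_1$ is neither $I$ nor $T$. The polynomial $\pi_G(y,z)=\sum_uy^{\operatorname{out}(u)}z^{\operatorname{in}(u)}$, which records out-degrees and in-degrees, is multiplicative under $\square$. It therefore suffices to find a one-dimensional reorientation $G_1'$ of $G_1$ with $\pi_{G_1'}\ne\pi_{G_1}$. By (2.3), replacing $G_1$ by $G_1'$ then gives a Hodge isospectral product that is not isomorphic to the given one.

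If $G_1$ has a vertex of degree 1, reverse the arrow at that vertex. This changes $\pi_{G_1}$ by $\pm(y-z)(1-y^az^b)$, where $a$ and $b$ count the other outgoing and incoming arrows at its neighbour. Since $G_1\ne I$, we have $a+b\ge1$, so the change is non-zero.

Otherwise $G_1$ is a cycle digraph of length $m\ge4$. The cyclic orientation has polynomial $myz$, and reversing one of its arrows gives $(m-2)yz+y^2+z^2$. Both digraphs are one-dimensional, and at least one of these polynomials differs from $\pi_{G_1}$. ∎

For the products in Theorem 6.1, the question of [GLYZ] about underlying graphs has a positive answer. In general the answer is negative, as a classical example already shows.

**Example 7.2.** The Hoffman graph [H] is connected, bipartite and 4-regular. It is cospectral with the 4-cube but not isomorphic to it. In both graphs, direct all edges from one colour class to the other. There are then no allowed 2-paths, so the two digraphs are one-dimensional and Hodge isospectral.

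One might still hope that a digraph Hodge isospectral to a power $G^n$ is always a product, as in Theorem 6.1. This is false. We borrow the two binary codes behind the six-dimensional isocubic lattice described in [C].

**Example 7.3.** Consider the binary codes

$$\mathcal C_1=\langle110000,\,001100,\,000011\rangle,\qquad\mathcal C_2=\langle110000,\,011000,\,111111\rangle .$$

Let $H_j$ be the Cayley digraph of $\mathbb Z_6^6/3\mathcal C_j$ with the standard generators $s_1,\dots,s_6$. Every non-trivial relation $\sum a_is_i=0$ has $\sum|a_i|\ge6$. Hence $H_j$ is a twisted torus, and all its 4-cycles are squares. Moreover $H_1=G^3$, where $G$ is the twisted torus on $\mathbb Z_6^2/\langle(3,3)\rangle$.

The characters of $\mathbb Z_6^6/3\mathcal C_j$ are the $z\in U_6^6$ for which $\{i:z_i^3=-1\}$ is the support of a word of the dual code $\mathcal C_j^\perp$. Writing $|c|$ for the weight of a word, we obtain

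$$\sum_\chi x^{\lambda_\chi}=\sum_{c\in\mathcal C_j^\perp}(1+2x^3)^{6-|c|}(2x+x^4)^{|c|}.$$

Both dual codes have weights $0,2,2,2,4,4,4,6$. By Theorem 4.1, $H_2$ is Hodge isospectral to $G^3$.

Suppose that the underlying graph of $H_2$ were a non-trivial Cartesian product. In a product, opposite edges of a 4-cycle come from the same factor, and so do adjacent edges that lie in no common 4-cycle. Hence, for each $i$, all edges $\{g,g+s_i\}$ come from one factor. The generators thus split into two non-empty sets, and the subgroups they generate intersect only in $0$.

It follows that the restriction of a word of $\mathcal C_2$ to either set again belongs to $\mathcal C_2$. So every minimal support of a non-zero word lies in one of the two sets. This is impossible, because $\{1,2\}$, $\{2,3\}$ and $\{3,4,5,6\}$ are minimal supports. Therefore $H_2$ is not a Cartesian product, even as an undirected graph.

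We could neither remove the two side conditions of Theorem 6.1 nor show that they are necessary. Neither of them affects the statements about $I^n$ and $T^n$, or Theorem 7.1.

**Problem.** Does Theorem 6.1 remain true when cycles of length 4 are allowed? Can the condition on $\dim\Omega_2$ be dropped when both $I$ and $T$ occur as factors?
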